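\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{S^{d-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pf}[1]{\noindent\underline{Proof of #1.}\\}
\newcommand{\eop}{\hfill\rule{2mm}{2mm}\medskip}

\title{The Enskog equation in a bounded domain:\\ stationary solutions with large data.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\\
Stationary mild solutions of the hard sphere Enskog equation are constructed in bounded $C^1$ domains of any dimension $d\geq 2$, convex or not. The wall reflects diffusely, with arbitrary temperature and tangential velocity, and a weighted mass is arbitrarily prescribed. If the wall also absorbs and evaporates, the mass itself can be prescribed. Nothing is assumed small, the collision kernel is not truncated, and the gain and loss terms are integrable. The central estimate bounds the momentum flux through every sphere by the mass flux at the wall. It controls the collision frequency along characteristics and, with a projection inequality for the entropy, rules out concentrations.
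\footnotetext[1]{2020 Mathematics Subject Classification; 35Q20, 82C40, 76P05.}
\footnotetext[2]{Key words; stationary Enskog equation, dense gas, diffuse reflection, large data.}

\section{Introduction.}

In the Enskog model of a dense gas, hard spheres collide with their centres one diameter apart. We take this diameter as unit of length. The centres move in a bounded connected open set $\Omega\subset\R^d$, $d\geq2$, with $C^1$ boundary and diameter $L>2$. A stationary state is a density $f(x,v)\geq0$, extended by zero for $x\notin\Omega$, such that
\begin{align}
&v\cdot\nabla_xf=Q^+(f)-Q^-(f),\qquad (x,v)\in\Omega\times\R^d,\label{eq}\\
&Q^+(f)(x,v)=\int_{\R^d\times\Sp}Y(x,x-\omega)\,\Delta_+\,f(x,v')f(x-\omega,v'_*)\,dv_*d\omega,\nonumber\\
&Q^-(f)(x,v)=\int_{\R^d\times\Sp}Y(x,x+\omega)\,\Delta_+\,f(x,v)f(x+\omega,v_*)\,dv_*d\omega.\nonumber
\end{align}
Here $\Delta=(v-v_*)\cdot\omega$, $\Delta_\pm=\max(\pm\Delta,0)$, $v'=v-\Delta\omega$ and $v'_*=v_*+\Delta\omega$. With $\rho=\int fdv$, the correlation factor is
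\begin{align}\label{Y}
Y(x,y)=\chi(\Phi(x))+\chi(\Phi(y)),\qquad \Phi(x)=\int_{|z-x|<1}\rho(z)dz,
\end{align}
where $\chi:[0,\infty)\to(0,\infty)$ is any continuous function. A constant $\chi$ gives the Boltzmann--Enskog equation. The form \eqref{Y} is due to Takata and Takahashi \cite{TT}, who proved its H theorem.

Let $n(x)$ be the inward normal and $dS$ the area on $\partial\Omega$. Set
\begin{align*}
&\Sigma^\pm=\{(x,v)\in\partial\Omega\times\R^d;\ \pm v\cdot n(x)>0\},\qquad d\gamma=|v\cdot n|\,dS\,dv,\\
&J^\pm(x)=\int_{\pm v\cdot n>0}f(x,v)|v\cdot n|\,dv.
\end{align*}
The wall is described by a measurable function $W$ on $\Sigma^+$ such that, for some $c_0>0$,
\begin{align*}
c_0e^{-|v|^2/c_0}\leq W(x,v)\leq c_0^{-1}e^{-c_0|v|^2},\qquad\int_{v\cdot n>0}W(x,v)\,v\cdot n\,dv=1.
\end{align*}
This covers wall Maxwellians with any temperature profile between two positive constants and any bounded tangential velocity. The boundary condition is
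\begin{align}\label{bc}
f(x,v)=W(x,v)\big((1-a)J^-(x)+\lambda\big),\qquad(x,v)\in\Sigma^+,
\end{align}
with $a\in[0,1]$ and a constant $\lambda\geq0$. Diffuse reflection is the case $a=\lambda=0$. For $a>0$, the wall absorbs a fraction $a$ of the impinging gas and evaporates at rate $\lambda$.

Put $\tau(x,v)=\inf\{t>0;\ x+tv\notin\Omega\}$. We identify $(x,v)\in\Sigma^+$ with the \emph{chord} $\{(x+tv,v);\ 0\leq t\leq\tau(x,v)\}$. Three standard facts will be used freely. First,
\begin{align*}
\int_{\Omega\times\R^d}g\,dxdv=\int_{\Sigma^+}\int_0^{\tau(x,v)}g(x+tv,v)\,dt\,d\gamma.
\end{align*}
Second, the map from entry point to exit point preserves $\gamma$. Third, on a sphere of radius $r$ with normal $\omega$, the measure $r^{d-1}|v\cdot\omega|d\omega dv$ of crossings inside $\Omega$ coincides with $\gamma$, each chord being counted once per crossing. A chord has at most one inward and one outward crossing.

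A \emph{mild solution} is a function $f\geq0$ with $f,Q^\pm(f)\in L^1(\Omega\times\R^d)$, such that on almost every chord
\begin{align}\label{mild}
f(x+tv,v)=f(x,v)+\int_0^t\big(Q^+(f)-Q^-(f)\big)(x+sv,v)\,ds,\qquad0\leq t\leq\tau(x,v),
\end{align}
and whose traces, given by \eqref{mild}, are $\gamma$-integrable and satisfy \eqref{bc}. We prove the following two theorems.

\begin{theorem}\label{T1}
Let $a=\lambda=0$. For every $\kappa>0$ and $\M>0$, the problem \eqref{eq}--\eqref{bc} has a mild solution with
\begin{align}\label{norm}
\int_{\Omega\times\R^d}(1+\kappa|v|)f\,dxdv=\M.
\end{align}
This solution is positive almost everywhere, and
\begin{align}\label{moments}
\int_{\Omega\times\R^d}\Big((1+|v|^3)f+(1+|v|^2)\big(Q^+(f)+Q^-(f)\big)\Big)dxdv<\infty.
\end{align}
\end{theorem}

\begin{theorem}\label{T2}
Let $0<a\leq1$, and assume that $\partial\Omega$ meets every sphere of radius one in a set of zero area. For every $\M>0$ there is $\lambda>0$ for which \eqref{eq}--\eqref{bc} has a mild solution of mass $\int fdxdv=\M$. It is positive almost everywhere and satisfies \eqref{moments}.
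\end{theorem}

By \eqref{moments}, no renormalization is needed, and the balance laws of mass, momentum and energy hold in weak form without defect. The geometric assumption in Theorem \ref{T2} holds for instance for a $C^2$ wall whose principal curvatures are smaller than one in modulus. The weighted mass \eqref{norm} is the normalization used for hard spheres in the slab theory of the Boltzmann equation \cite{AN2}, \cite{AN3}. We do not reach the endpoint $a=\kappa=0$, and we make no claim of uniqueness. Correlation factors that blow up at close packing, or that are not of the form \eqref{Y}, are not covered.

The large data theory of the Enskog equation concerns the time dependent problem. Global solutions were obtained in \cite{A}, \cite{AC}, \cite{Po}, \cite{EP}, and for domains with boundary in \cite{H}. There the entropy is bounded through the initial data, by an H theorem going back to \cite{R}. A stationary problem offers no such bound. Although heat transfer between walls is a basic application of the model (see e.g. \cite{TSH}), we know of no earlier existence theorem for stationary solutions of \eqref{eq} with large non-equilibrium boundary data.

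For the Boltzmann equation in several dimensions, non-isothermal diffuse walls are treated near equilibrium in \cite{EGKM}, and large indata in \cite{AN5} with a truncation of the kernel at small velocities. The closest results to ours are those of Arkeryd and Nouri \cite{AN4} and Panferov \cite{Pa} on the stationary Povzner equation. In that equation the collision partner is averaged over a set of full dimension, so that global moments of $f$ control the collision frequency. In \eqref{eq} the partner lies on a sphere. The collision frequency is then a trace of $f$, and the mass and energy do not even make the collision terms integrable.

Several known techniques enter the proof. For planar discrete velocity models, Arkeryd and Nouri \cite{AN6} bound the integrated collision frequency by the momentum flux across segments, and get weak compactness by comparing the solution with its outgoing values. We use both devices, with spheres in place of segments. The collisional transfer of momentum then has a good sign, as in the virial argument for hard spheres \cite{I}. Entropy production is combined with a lower bound on $f$ in \cite{AN1} and \cite{Pa}, and equi-integrability is transferred from velocity to space by dispersion in \cite{GS}. The main further steps are a logarithmic bound on the integrated collision frequency, which the Gaussian tail of $W$ turns into a bound on the wall flux, and a projection inequality for entropies, which compensates for the two partners being at different points.

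Section \ref{S2} constructs approximations and estimates their momentum flux and entropy production. Section \ref{S3} proves their weak $L^1$ compactness and bounds their collision rate. The limit is taken in Section \ref{S4}.

\section{Approximations.}\label{S2}

The two theorems are proved together, under the normalization \eqref{norm}. We call $a=0<\kappa$ Case I, and $a>0=\kappa$ Case II. The positive constants $c$, $C$ depend only on $\Omega,W,\chi,a,\kappa,\M$, and any further dependence is shown by an index.

Let $\alpha\in(0,\frac12)$ be small and $\bar a=\max(a,\alpha)$. The approximation uses three auxiliary functions.
\begin{itemize}
\item $k$ is a continuous probability density supported in $[1,1+\alpha]$, with $k\leq2/\alpha$. Write $y=x+r\omega$ and $dm=k(r)\,dr\,d\omega$. As a measure in $y$, $dm=k(|y-x|)|y-x|^{1-d}dy\leq2\alpha^{-1}dy$.
\item $\zeta=\zeta_0(\alpha^2|(v,v_*)|)$, where $\zeta_0$ is a fixed Lipschitz function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
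\item $\phi$ is a smooth even probability density supported in $\{|v|\leq\alpha^3\}$.
\end{itemize}
For $g\geq0$ of mass at most $\M$ and spatial density $\rho_g$, put
\begin{align*}
&\Theta(s)=\int_s^\infty k(r)r^{1-d}dr,\qquad\Phi_g=\Theta(|\cdot|)*\rho_g,\qquad Y_g=\chi(\Phi_g(x))+\chi(\Phi_g(y)),\\
&B_g=Y_g\,\zeta\,\Delta_+,\qquad\mathcal K_g(x,v,w)=\int B_g\,\phi(w-v')\,g(y,v_*)\,dv_*dm,\qquad\nu_g=\int\mathcal K_g\,dw.
\end{align*}
Since $0\leq\Phi_g\leq\M$, we have $c\leq Y_g\leq C$. The index $g$ is dropped when $g=f$, and $G(x,w)=\int\mathcal K_f(x,v,w)f(x,v)dv$ denotes the gain term.

\begin{lemma}\label{exist}
There are $\lambda>0$ and $f\geq0$ satisfying \eqref{norm} and, in mild form,
\begin{align}\label{app}
\alpha f+v\cdot\nabla_xf=G-\nu f,\qquad f|_{\Sigma^+}=WJ^+,\qquad J^+=(1-\bar a)J^-+\lambda.
\end{align}
Moreover $c_\alpha\exp\big(-C_\alpha(|v|^2+|v|^{-1})\big)\leq f\leq C_\alpha e^{-c|v|^2}$.
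\end{lemma}
\pf{Lemma \ref{exist}}
Let $\mathcal X=\{g\in L^1(\Omega\times\R^d);\ g\geq0,\ \int g\leq\M\}$. The kernels $\mathcal K_g$, $g\in\mathcal X$, are uniformly bounded and equicontinuous, with a common compact support. They depend continuously on $g$ in the uniform norm. Let $\mathcal K$ be in the closure of this family, and $\nu=\int\mathcal Kdw$. For $(s,i)\in L^1(\Omega\times\R^d)\times L^1(\partial\Omega)$, the solution of $(\alpha+\nu)h+v\cdot\nabla_xh=s$, $h|_{\Sigma^+}=Wi$ satisfies
\begin{align*}
\int(\alpha+\nu)|h|+\int_{\Sigma^-}|h|d\gamma\leq\|s\|_1+\|i\|_1,\qquad\int|v||h|\leq L(\|s\|_1+\|i\|_1).
\end{align*}
Hence the positive linear map $(s,i)\mapsto\big(\int\mathcal K(x,v,\cdot)h(x,v)dv,\,(1-\bar a)J^-_h\big)$ has norm at most $1-c_\alpha$. By the same bounds it depends continuously on $\mathcal K$ in operator norm. The Neumann series gives a solution $h\geq0$, $h\neq0$, of
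\begin{align*}
(\alpha+\nu)h+v\cdot\nabla_xh=\int\mathcal K(x,w,v)h(x,w)dw,\qquad h|_{\Sigma^+}=W\big((1-\bar a)J_h^-+1\big),
\end{align*}
which depends continuously on $\mathcal K$ in $L^1((1+|v|)dxdv)$. Take $\mathcal K=\mathcal K_g$, and choose $\lambda$ so that $\lambda h$ satisfies \eqref{norm}. The map $g\mapsto\lambda h$ is continuous from $\mathcal X$ into a compact subset of $\mathcal X$. Schauder's theorem gives a fixed point $f$, which solves \eqref{app}.

The lower bound follows from $J^+\geq\lambda$ and $\nu\leq C_\alpha$. For the upper bound, let $z(x,e)=x+\tau(x,e)e$ for $e\in\Sp$, and define
\begin{align}
&Pu(x)=c_d\int_{e\cdot n>0}u(z(x,e))\,e\cdot n\,de,\quad x\in\partial\Omega,\qquad\text{with }P1=1,\label{P}\\
&A_1u(x)=\int_{\Sp}u(z(x,e))de,\quad x\in\Omega,\qquad A_2\rho=|\cdot|^{1-d}*\rho,\nonumber\\
&A_3\rho(x)=\int_{e\cdot n>0}\int_0^{\tau(x,e)}\rho(x+se)\,ds\;e\cdot n\,de,\quad x\in\partial\Omega.\nonumber
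\end{align}
Since $G\leq C_\alpha\rho(x)1_{|v|\leq C_\alpha}$, the mild form gives
\begin{align*}
\rho\leq CA_1J^++C_\alpha A_2\rho,\qquad J^+\leq CPJ^++C_\alpha A_3\rho+\lambda.
\end{align*}
The kernel of $P$ is symmetric. Split $P=P_0+P_1$, where $P_0$ accounts for the segments shorter than $\epsilon$. As $\partial\Omega$ is $C^1$, such segments are nearly tangent and $\sup P_01\to0$ with $\epsilon$. So $CP_0$ has norm at most $\frac12$ on every $L^p$ for small $\epsilon$, while $P_1$ has a bounded kernel. Iterating the second inequality in $L^1$, we find that $A_3\rho\in L^p$ implies $J^+\in L^p$, $1\leq p\leq\infty$.

The operator $A_3$ is bounded from $L^p(\Omega)$ to $L^p(\partial\Omega)$, by interpolation between $p=1$ and $p=\infty$. Fix $1<q<\frac d{d-1}$. The kernels of $A_1$ and $A_2$ are at most $|x-z|^{1-d}$, so they map $L^1$ to $L^q(\Omega)$. They are also bounded on $L^\infty$, hence map $L^p$ to $L^{qp}(\Omega)$. Thus $\rho\in L^p$ implies $\rho\in L^{qp}$, and $\rho\in L^p$ for all $p<\infty$. Then $A_3\rho\leq A_2\rho$ is bounded, and so are $J^+$, $\rho$ and $G$. Since $G$ has compact support and $\alpha>0$, the upper bound follows.\eop

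The bounds of Lemma \ref{exist} justify the integrations by parts below. Write
\begin{align*}
M=\int f,\qquad M_1=\int|v|f,\qquad M_2=\int|v|^2f,\qquad J=\int_{\partial\Omega}J^+,\qquad J_o=\int_{\partial\Omega}J^-.
\end{align*}
The balance of mass reads
\begin{align}\label{mass}
J=J_o+\alpha M,\qquad\lambda|\partial\Omega|=\bar aJ_o+\alpha M\in[\bar aJ,J].
\end{align}
With $f_*=f(y,v_*)$, let $d\Gamma=Bff_*\,dx\,dv\,dv_*dm$ be the collision measure and $N$ its total mass. It is invariant under the exchange $(x,v,v_*,\omega)\to(y,v_*,v,-\omega)$, and
\begin{align}\label{weak}
\int(G-\nu f)\psi\,dxdv=\int\big((\phi*_v\psi)(x,v')-\psi(x,v)\big)d\Gamma.
\end{align}

\begin{lemma}\label{flux}
It holds that
\begin{align}\label{energy}
M_2+\int_{\Sigma^-}|v|^2f\,d\gamma\leq CJ.
\end{align}
For every $x\in\R^d$ and every integrable $p\geq0$ on $(0,\infty)$,
\begin{align}\label{sphere}
\int p(|y-x|)\Big(v\cdot\frac{y-x}{|y-x|}\Big)^2f(y,v)\,dydv\leq CJ\int_0^\infty p(s)ds.
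\end{align}
In particular,
\begin{align}\label{second}
\sup_x\int(v_*\cdot\omega)^2f_*\,dv_*dm\leq CJ,\qquad\int\Delta^2ff_*\,dx\,dv\,dv_*dm\leq CJ.
\end{align}
\end{lemma}
\pf{Lemma \ref{flux}}
For $\psi=|v|^2$, the right-hand side of \eqref{weak} is at most $\alpha^6N\leq C\alpha^3M\leq CJ$. Hence
\begin{align}\label{en1}
\alpha M_2+\int_{\Sigma^-}|v|^2fd\gamma\leq CJ.
\end{align}
Let $\Psi\in C^2(\R^d)$ be convex and $\psi=v\cdot\nabla\Psi(x)$. By the exchange symmetry, the right-hand side of \eqref{weak} equals
\begin{align*}
\frac12\int\Delta\;\omega\cdot\big(\nabla\Psi(x+r\omega)-\nabla\Psi(x)\big)d\Gamma\geq0.
\end{align*}
Multiplying \eqref{app} by $\psi$, and using \eqref{mass} and \eqref{en1}, we get
\begin{align*}
\int D^2\Psi(v,v)f\leq\alpha\int\psi f+\int_{\Sigma^-}\psi fd\gamma-\int_{\Sigma^+}\psi fd\gamma\leq CJ\sup_\Omega|\nabla\Psi|.
\end{align*}
The choice $\Psi=|x|^2$ completes \eqref{energy}. For $p\in C_c(0,\infty)$, take $\Psi(y)=\Psi_0(|y-x|)$, with $\Psi_0''=p$ and $\Psi_0=0$ near the origin. This gives \eqref{sphere}, which extends to all integrable $p\geq0$. Finally, \eqref{second} follows from $p(r)=k(r)r^{1-d}$, the inequality $\Delta^2\leq2(v\cdot\omega)^2+2(v_*\cdot\omega)^2$ and $M\leq\M$.\eop

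Set $\bar f=\phi*_vf$, $\bar f'=\bar f(x,v')$, $\bar f'_*=\bar f(y,v'_*)$, and $\mathcal D(s,t)=s\ln\frac st-s+t\geq0$.

\begin{lemma}\label{entropy}
It holds that $\displaystyle\int B\,\mathcal D(ff_*,\bar f'\bar f'_*)\,dx\,dv\,dv_*dm\leq CJ$.
\end{lemma}
\pf{Lemma \ref{entropy}}
Multiply \eqref{app} by $1+\ln f$. By \eqref{weak} and $\phi*\ln f\leq\ln\bar f$,
\begin{align}\label{H}
\frac12\int\ln\frac{ff_*}{\bar f'\bar f'_*}\,d\Gamma\leq\int_{\Sigma^+}f\ln f\,d\gamma-\int_{\Sigma^-}f\ln f\,d\gamma-\alpha\int f\ln f.
\end{align}
As in \cite{DG}, Jensen's inequality with respect to a fixed Gaussian, together with \eqref{energy}, gives
\begin{align*}
\int_{\Sigma^-}f\ln fd\gamma\geq\int J^-\ln J^-dS-CJ,\qquad\alpha\int f\ln f\geq\alpha M\ln M-CJ.
\end{align*}
By the boundedness of $W$ and the convexity of $t\ln t$,
\begin{align*}
\int_{\Sigma^+}f\ln fd\gamma\leq(1-\bar a)\int J^-\ln J^-dS+\lambda|\partial\Omega|\ln\frac\lambda{\bar a}+CJ.
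\end{align*}
Put $M'=\alpha M/\bar a\leq M$, so that $\lambda|\partial\Omega|=\bar a(J_o+M')\leq J$. Also $\int J^-\ln J^-dS\geq J_o\ln(J_o/|\partial\Omega|)$. The right-hand side of \eqref{H} is therefore at most
\begin{align*}
\bar a\big((J_o+M')\ln(J_o+M')-J_o\ln J_o-M'\ln M'\big)+CJ\leq CJ.
\end{align*}

It remains to bound $\int B(\bar f'\bar f'_*-ff_*)$ by $CJ$. The collisional change of variables gives $\int B\bar f'\bar f'_*=\int Y\zeta\Delta_-\bar f\bar f_*$. The function $\zeta\Delta_-$ is Lipschitz in $(v,v_*)$ uniformly in $\alpha$, and $dm\leq2\alpha^{-1}dy$. So replacing $\bar f$ by $f$ costs at most $C\alpha^2M\leq CJ$. We are left with $-\int Y\zeta\Delta ff_*$. As $(1-\zeta)|\Delta|\leq C\alpha^2(|v|^2+|v_*|^2)$, removing $\zeta$ costs at most $C\alpha M_2\leq CJ$.

Let $j=\int vfdv$ and $X'=\chi$, $X(0)=0$. Since $\nabla\Phi(x)=\int\omega\rho(y)dm$, the exchange symmetry yields, as in \cite{TT},
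\begin{align*}
\frac12\int Y\Delta ff_*=\int j\cdot\nabla X(\Phi)\,dx+\int\chi(\Phi(x))\rho(x)\int j(y)\cdot\nabla_y\Theta(|y-x|)\,dy\,dx.
\end{align*}
For $u\in C^1(\bar\Omega)$, \eqref{app} gives $\int j\cdot\nabla u=\alpha\int\rho u+\int u(J^--J^+)dS$, which is at most $2J\|u\|_\infty$ in modulus. Both terms above are thus bounded by $CJ$.\eop

\section{Compactness of the approximations.}\label{S3}

From now on $\alpha$ runs through a sequence tending to zero, and $f$ is the corresponding solution from Lemma \ref{exist}. Lemmas \ref{depth}--\ref{lower} estimate the integrated collision frequency, the wall flux, and $f$ from below. Lemma \ref{velocity} and Proposition \ref{compact} exclude concentrations. Lemma \ref{rate} then bounds the collision rate.

Write $\hat v=v/|v|$. We have $\nu\leq C(\nu_1+\nu_2)$, where, for $x\in\R^d$,
\begin{align*}
\nu_1(x,v)=\int(v\cdot\omega)_+\,\rho(y)\,dm,\qquad\nu_2(x)=\int|v_*\cdot\omega|f_*\,dv_*dm.
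\end{align*}
Set $\Lambda(x,e)=\int_0^L(1+\nu_2(x+se))ds$ for $e\in\Sp$.

\begin{lemma}\label{depth}
For all $x\in\R^d$, $v\neq0$ and $h>0$,
\begin{align}
&\int_0^{h/|v|}\nu_1(x+tv,v)\,dt\leq\sup_{1\leq r\leq2}\int_{r\leq|y-x|\leq r+h}\rho(y)dy\leq\M,\label{swept}\\
&\int_{\Sp}\Lambda(x,e)\,de\leq C(1+M_1)\ln(2+J).\label{log}
\end{align}
On almost every chord, and from any of its points $(x,v)$,
\begin{align}\label{along}
f(x+tv,v)\geq c\,e^{-C\Lambda(x,\hat v)/|v|}f(x,v),\qquad0\leq t\leq\tau(x,v).
\end{align}
\end{lemma}
\pf{Lemma \ref{depth}}
For fixed $r$, the map $(t,\omega)\mapsto x+tv+r\omega$ is one-to-one on $\{v\cdot\omega>0\}$, with Jacobian $r^{d-1}v\cdot\omega$. For $0\leq t\leq h/|v|$ it takes its values in the shell of \eqref{swept}. This proves \eqref{swept}, and \eqref{along} follows from \eqref{app} and $G\geq0$.

In polar coordinates centred at $x$, the left-hand side of \eqref{log} is at most
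\begin{align*}
C+\int\frac{\nu_2(z)\,dz}{|z-x|^{d-1}}=C+\int k(r)\int f(y,v_*)\int_{\Sp}\frac{|v_*\cdot\omega|\,d\omega}{|y-x-r\omega|^{d-1}}\,dv_*dy\,dr.
\end{align*}
Write $y-x=s\xi$ with $|\xi|=1$. Then
\begin{align*}
|s\xi-r\omega|\geq c\big(|s-r|+|\xi-\omega|\big),\qquad|v_*\cdot\omega|\leq|v_*\cdot\xi|+|v_*||\xi-\omega|.
\end{align*}
Hence the integral in $\omega$ is bounded by
\begin{align*}
C|v_*|+C|v_*\cdot\xi|\ln^+\frac1{|s-r|}\leq C|v_*|\ln(2+J)+C|v_*\cdot\xi|\ln^+\frac1{(2+J)|s-r|}.
\end{align*}
The first term contributes $CM_1\ln(2+J)$. By the Cauchy--Schwarz inequality and \eqref{sphere}, the second contributes at most $C\big(MJ/(2+J)\big)^{1/2}\leq C$.\eop

Since $\partial\Omega$ is $C^1$, there is $\ell>0$ such that $\tau(x,e)\geq\ell$ whenever $x\in\partial\Omega$ and $e$ lies in the cap $E_x=\{e\in\Sp;\ e\cdot n(x)\geq\frac12\}$.

\begin{lemma}\label{Jbound}
The wall flux satisfies $J\leq C$. Consequently,
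\begin{align}\label{Lam}
M_1+M_2\leq C,\qquad\sup_x\int_{\Sp}\Lambda(x,e)de\leq C.
\end{align}
\end{lemma}
\pf{Lemma \ref{Jbound}}
In Case I, $M_1\leq\M/\kappa$. By \eqref{log} and \eqref{along} there is a constant $C_1\geq1$ with the following property. For each $x\in\partial\Omega$, and $\hat v$ in a subset of $E_x$ of at least half its measure,
\begin{align*}
f(x+tv,v)\geq c\,(2+J)^{-C_1/|v|}\,W(x,v)J^+(x),\qquad0\leq t\leq\ell/|v|.
\end{align*}
Integrate over these chords, keeping only the speeds $2C_1\leq|v|\leq2C_1+1$, on which $W\geq c$. This gives $\M\geq cJ(2+J)^{-1/2}$, so that $J\leq C$.

In Case II, suppose that $J\to\infty$ along a subsequence. Let
\begin{align*}
&\Omega_t=\{x\in\Omega;\ {\rm dist}(x,\partial\Omega)\leq2t\},\qquad\eta=\sup_{y\in\Omega,\ 1\leq r\leq1+\alpha}|\{\omega;\ y-r\omega\in\Omega_t\}|,\\
&\Sigma_0=\{(x,v)\in\Sigma^+;\ \hat v\in E_x,\ 1\leq|v|\leq2\}.
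\end{align*}
By the assumption on $\partial\Omega$, compactness and Fatou's lemma, $\eta\to0$ as $(t,\alpha)\to0$. For small $t$ we have $|\Omega_t|\leq Ct$, and the Cauchy--Schwarz inequality with \eqref{second} gives
\begin{align*}
\int_{\Sigma_0}\int_0^t\nu_2(x+sv)\,ds\,d\gamma\leq C\int_{\Omega_t}\nu_2\,dx\leq C(Jt)^{1/2}(M\eta)^{1/2}.
\end{align*}
Fix $K>0$ and take $t=K/J$. The right-hand side tends to zero. By \eqref{swept}, eventually $\int_0^t(\alpha+\nu)ds\leq C$ on half of $\Sigma_0$, with $C$ independent of $K$. Hence $\M\geq c\lambda t\geq cK$ by \eqref{mass}. This is absurd for large $K$.

In both cases \eqref{Lam} follows from \eqref{energy} and \eqref{log}.\eop

The next lemma uses the following result on the operator \eqref{P}, proved in \cite[Theorem 2.1(ii)]{CPSV} for a class of bounded connected domains that contains the $C^1$ ones. There are $\beta_0,\beta_1>0$ such that
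\begin{align}\label{doeblin}
\Big\|P^i1_A-\frac{|A|}{|\partial\Omega|}\Big\|_\infty\leq\beta_0e^{-\beta_1i},\qquad A\subset\partial\Omega,\quad i\geq1.
\end{align}

\begin{lemma}\label{lower}
For $\delta>0$ there is $c_\delta>0$ such that $|\{x\in\partial\Omega;\ J^+(x)<c_\delta J\}|\leq\delta$. For $\delta>0$ and $R>1$ there is $c_{\delta,R}>0$ such that $f\geq c_{\delta,R}J$ along all chords with $1\leq|v|\leq R$, except for a set of chords of $\gamma$-measure at most $\delta$.
\end{lemma}
\pf{Lemma \ref{lower}}
The second statement follows from the first, \eqref{along}, and Chebyshev's inequality applied to \eqref{Lam}. In Case II the first statement holds because $J^+\geq\lambda\geq cJ$.

In Case I, consider the probability measure $\mu=J^{-1}J^+dS$, and let $0\leq u\leq1$ on $\partial\Omega$. Use $J^+\geq\frac12J^-$, and apply \eqref{along} to the chords with $1\leq|v|\leq2$. By \eqref{Lam}, for every $K>0$,
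\begin{align*}
\mu(u)\geq c\int\!\!\int_{e\cdot n>0}u(z(x,e))\,e^{-C\Lambda(x,e)}\,e\cdot n\,de\,d\mu(x)\geq c\,e^{-CK}\Big(\mu(Pu)-\frac{C}K\Big).
\end{align*}
Choosing $K=2C/\mu(Pu)$, we obtain $\mu(u)\geq\vartheta(\mu(Pu))$, where $\vartheta(p)=cp\,e^{-C/p}$. This function is increasing and, with $c\leq1$, maps $(0,1]$ into itself. If $|A|\geq\delta$, then by \eqref{doeblin} $P^i1_A\geq\delta/(2|\partial\Omega|)$ for some $i$ depending only on $\delta$. Iterating $i$ times gives $\mu(A)\geq c'_\delta>0$. Since $\mu(\{J^+<c_\delta J\})\leq c_\delta|\partial\Omega|$, any $c_\delta<c'_\delta/|\partial\Omega|$ will do.\eop

\begin{lemma}\label{velocity}
For $R\geq1$ and $\rho_R=\int_{|v|\leq R}fdv$,
\begin{align}\label{velent}
\int_\Omega\int_{|v|\leq R}f\ln^+\frac f{\rho_R}\,dvdx\leq C_R.
\end{align}
In particular, if all the sections $\{v;\ (x,v)\in A\}$ of a set $A\subset\Omega\times\{|v|\leq R\}$ have measure at most $\epsilon<1$, then
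\begin{align}\label{sections}
\int_Af\,dxdv\leq\frac{C_R}{\ln(1/\epsilon)}.
\end{align}
\end{lemma}
\pf{Lemma \ref{velocity}}
Inequality \eqref{sections} follows from \eqref{velent} by splitting $A$ according to whether $f\leq\epsilon^{-1/2}\rho_R$. Each term of the sequence in \eqref{velent} is finite, so we may assume $\alpha$ small depending on $R$. In this proof $y$ is the independent variable and $x=y-r\omega$.

\emph{Step 1. A set of collisions.} As $\Omega$ is connected and $L>2$, the unit sphere about any $y\in\bar\Omega$ meets $\Omega$. By compactness, $|\{\omega;\ x\in\Omega\}|\geq c$ for $y\in\bar\Omega$ and $1\leq r\leq1+\alpha$. Put $b=5R+8$ and
\begin{align*}
V_\omega=\{v_\perp+u\omega;\ v_\perp\cdot\omega=0,\ |v_\perp|\leq1,\ b\leq u\leq b+1\}.
\end{align*}
Fix $y$ and $r$. The pairs $(\omega,v)$ with $v\in V_\omega$, for which $(x,v)$ lies on an exceptional chord of Lemma \ref{lower}, have measure at most $\delta$. Indeed $r^{d-1}v\cdot\omega\geq1$ on these inward crossings. Taking $\delta$ small, we find $c_R>0$ such that for every $y\in\Omega$ the set
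\begin{align*}
\mathcal G_y=\{(r,\omega,v);\ x\in\Omega,\ v\in V_\omega,\ f(x,v)\geq c_RJ\}
\end{align*}
has $dm\,dv$-measure $g(y)\in[c,C]$. Consider the measure
\begin{align*}
d\pi=1_{\mathcal G_y}\,1_{|v_*|\leq R}\,f(y,v_*)\,dv_*dv\,dm\,dy,
\end{align*}
whose total mass is at most $C$. On its support $\Delta\geq4R+8$ and $\zeta=1$, so that $B\geq c$. If $0<s_0\leq s$, then $s_0\ln(s_0/t)\leq\mathcal D(s,t)+s_0$. Apply this to $s_0=c_RJf_*$, $s=ff_*$ and $t=\bar f'\bar f'_*$. Lemma \ref{entropy}, divided by $c_RJ$, yields
\begin{align}\label{test}
\int\ln\frac{Jf_*}{\bar f'\bar f'_*}\,d\pi\leq C_R.
\end{align}

\emph{Step 2. The post-collisional factors.} Let $p_y=1_{|v_*|\leq R}f(y,\cdot)/\rho_R(y)$, and let $p_{y,\omega}$ be the density of $v_*\cdot\omega$ when $v_*$ has density $p_y$. Divide $\Sp$ into finitely many sets $O_i$ of diameter at most one, and put
\begin{align*}
&U_i=\{w;\ w\cdot\omega\geq R+4\ \text{ for all }\omega\in O_i\},\\
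&\rho'(x)=\int_{|w|\leq R+1}\bar f(x,w)dw,\qquad\rho''(y,\omega)=\int_{U_i}\bar f(y,w)dw\quad\text{for }\omega\in O_i.
\end{align*}
On the support of $\pi$ we have $|v'|\leq R+1$. If $\omega\in O_i$ we also have $v'_*\in U_i$, since $v'_*\cdot\tilde\omega\geq\Delta/2-R\geq R+4$ for $\tilde\omega\in O_i$. Define
\begin{align*}
Z_1=\frac{\bar f'}{\rho'(x)\,p_{y,\omega}(v_*\cdot\omega)},\qquad Z_2=\frac{\bar f'_*}{\rho''(y,\omega)},\qquad Z_3=\frac{\rho'(x)\rho''(y,\omega)}{J\rho_R(y)}.
\end{align*}
We claim that each $Z_i$ has $\pi$-integral at most $C$.

The factor $Z_1$ depends on $v_*$ only through $s=v_*\cdot\omega$, since $v'=v_\perp+s\omega$. Integrating against $p_y(v_*)dv_*dv_\perp$ cancels $p_{y,\omega}$, and leaves at most $\int_{|w|\leq R+1}\bar f(x,w)dw/\rho'(x)=1$.

The factor $Z_2$ does not depend on $v_\perp$. For fixed $v_*$, the change of variables $(u,\omega)\mapsto v'_*=v_*+\Delta\omega$ has $dv'_*=\Delta^{d-1}du\,d\omega\geq du\,d\omega$. So each $O_i$ contributes at most $CM$.

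For $Z_3$, the support of $\phi$ gives
\begin{align*}
\rho'(x)\rho''(y,\omega)\leq\int_{|v|\leq R+2}f(x,v)dv\int_{v_*\cdot\omega\geq R+3}f(y,v_*)dv_*\leq\int\Delta^2ff_*\,dvdv_*,
\end{align*}
and \eqref{second} applies. The claim is proved.

By construction,
\begin{align*}
\frac{p_y(v_*)}{p_{y,\omega}(v_*\cdot\omega)}=\frac{Jf_*}{\bar f'\bar f'_*}\,Z_1Z_2Z_3.
\end{align*}
Let $H(y)=\int p_y\ln p_y$ and $H(y,\omega)=\int p_{y,\omega}\ln p_{y,\omega}$. Let $q_y$ be the law of $\omega$ under the normalized measure $g(y)^{-1}1_{\mathcal G_y}dm\,dv$. From \eqref{test}, the claim and $\ln Z_i\leq Z_i$,
\begin{align}\label{gap}
\int_\Omega\rho_R(y)g(y)\Big(H(y)-\int H(y,\omega)dq_y(\omega)\Big)dy\leq C_R.
\end{align}

\emph{Step 3. A projection carries only part of the entropy.} For linearly independent $\omega_1,\dots,\omega_d$, the subadditivity of entropy, applied to the vector $(v_*\cdot\omega_i)_i$, reads
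\begin{align*}
\sum_{i=1}^dH(y,\omega_i)\leq H(y)-\ln|\det(\omega_1,\dots,\omega_d)|.
\end{align*}
The density of $q_y$ is at most $C$, and $\ln|\det|$ is integrable on $(\Sp)^d$. Integration against $q_y^{\otimes d}$ therefore gives $\int H(y,\omega)dq_y\leq\frac1dH(y)+C$. As $d\geq2$, \eqref{gap} implies $\int\rho_RgH\,dy\leq C_R$. Since $H\geq-C_R$, $c\leq g\leq C$, and $\int p_y\ln^+p_y\leq H(y)+C_R$, we obtain \eqref{velent}.\eop

\begin{proposition}\label{compact}
The sequence $(f)$ is relatively weakly compact in $L^1((1+|v|)dxdv)$, and $(J^+)$ is relatively weakly compact in $L^1(\partial\Omega)$.
\end{proposition}
\pf{Proposition \ref{compact}}
We first show that $(\rho)$ is equi-integrable. Let $A\subset\Omega$ with $|A|\leq\epsilon$, and let $l_A(x,e)$ be the length of $A\cap(x+\R e)$. For every $x$,
\begin{align*}
\int_{\Sp}l_A(x,e)de=2\int_A|z-x|^{1-d}dz\leq C\epsilon^{1/d}.
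\end{align*}
For large $K$, define
\begin{align*}
\mathcal A=\{(x,v);\ x\in A,\ K^{-1}\leq|v|\leq R,\ \Lambda(x,\hat v)\leq K,\ l_A(x,\hat v)\leq K\epsilon^{1/d}\}.
\end{align*}
By \eqref{Lam}, the complement of $\mathcal A$ in $A\times\{|v|\leq R\}$ has sections of measure at most $C_R/K$. On $\mathcal A$, \eqref{along} bounds $f$ by $Ce^{CK^2}$ times its value at the exit point of the chord. A chord spends a time at most $K^2\epsilon^{1/d}$ in $\mathcal A$. Using also \eqref{sections} and $M_2\leq C$, we get
\begin{align*}
\int_A\rho\,dx\leq\frac C{R^2}+\frac{C_R}{\ln K}+Ce^{CK^2}K^2\epsilon^{1/d}J_o.
\end{align*}
This is small if $R$, $K$ and $\epsilon$ are chosen in that order.

Next, $\{f>K^2\}\subset\{\rho>K\}\cup\{f>K\rho\}$, and the last set has sections of measure at most $1/K$. So $(f)$ is equi-integrable by \eqref{sections} and $M_2\leq C$. The bound on $M_2$ also gives tightness with the weight $1+|v|$, and the Dunford--Pettis theorem applies.

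Finally, for $A\subset\partial\Omega$ let
\begin{align*}
A^*=\{(x+tv,v);\ x\in A,\ \hat v\in E_x,\ 1\leq|v|\leq2,\ 0<t<\ell/2\}.
\end{align*}
Then $|A^*|\leq C|A|$, while $\int_{A^*}f\geq c\int_AJ^+dS$ by \eqref{along} and \eqref{Lam}. Hence $(J^+)$ is equi-integrable.\eop

\begin{lemma}\label{rate}
It holds that $\sup_{\R^d}\nu_2\leq C$ and $N\leq C$. On every chord,
\begin{align}\label{every}
\int_0^\tau(\alpha+\nu)\,dt\leq C\Big(1+\frac1{|v|}\Big).
\end{align}
\end{lemma}
\pf{Lemma \ref{rate}}
The number $\nu^*=\sup\nu_2$ is finite for each $\alpha$. By the exchange symmetry, $N\leq C\int\rho\,\nu_2dx\leq C\nu^*$. Let $\varpi(h)$ be the supremum of $\int_{||y-x|-r|\leq h}\rho(y)dy$ over $x\in\R^d$, $r\in[1,2]$ and all terms of the sequence. By Proposition \ref{compact}, $\varpi(h)\to0$ as $h\to0$.

Fix a sphere $S$ of centre $x$ and radius $r\in[1,2]$, and let $S_h$ be its $h$-neighbourhood, $h<1$. Let a chord cross $S$ at $z$. Follow it from $z$ over a length $h$, or up to its exit if this comes first. By \eqref{app},
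\begin{align*}
f(z,v)\leq\frac{|v|}h\int_{\rm chord}f\,dt+f({\rm exit})+\int_{\rm chord}1_{S_h}(\alpha+\nu)f\,dt.
\end{align*}
A chord crosses $S$ at most twice. Integration over the crossings gives
\begin{align}\label{cross}
\int|v\cdot\omega|f(x+r\omega,v)\,dvd\omega\leq\frac Ch+C\int_{S_h\times\R^d}(\nu_1+\nu_2)f.
\end{align}
The term with $\nu_2$ is at most $\varpi(h)\nu^*$. A line meets $S_h$ in at most two segments, of length at most $C\sqrt h$. By \eqref{swept}, the integral of $1_{S_h}\nu_1$ along a chord is thus at most $2\varpi(C\sqrt h)$. On a chord, $f$ is bounded by its ingoing value plus $\int_{\rm chord}Gdt$, and the $\gamma$-integral of this bound is $J+N$. So the term with $\nu_1$ is at most $2\varpi(C\sqrt h)(J+N)$.

Averaging \eqref{cross} against $k(r)dr$ and taking the supremum in $x$,
\begin{align*}
\nu^*\leq\frac Ch+C\varpi(C\sqrt h)(1+\nu^*).
\end{align*}
A small fixed $h$ gives $\nu^*\leq C$, hence $N\leq C$. Then \eqref{every} follows from \eqref{swept}.\eop

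\section{Passing to the limit.}\label{S4}

The approximations now carry an index $n$. Along a subsequence, $f_n\rightharpoonup f$ and $J_n^+\rightharpoonup J^+$ in the spaces of Proposition \ref{compact}, and $\lambda_n\to\lambda$. The limit $f$ satisfies \eqref{norm}. By the equi-integrability of $(\rho_n)$, the functions $\Phi_n$ are equicontinuous and converge uniformly to the function $\Phi$ of \eqref{Y}. Hence $Y_n(x,x+r\omega)\to Y(x,x+\omega)$, uniformly for $1\leq r\leq1+\alpha_n$.

\begin{lemma}\label{limitQ}
The functions $Q^\pm(f)$ are integrable, and $\nu_nf_n\rightharpoonup Q^-(f)$, $G_n\rightharpoonup Q^+(f)$ weakly in $L^1(\Omega\times\R^d)$.
\end{lemma}
\pf{Lemma \ref{limitQ}}
We show that, weakly in $L^1(dx\,dv\,dv_*d\omega)$,
\begin{align}\label{Fn}
F_n=\int B_nf_n(x,v)f_n(x+r\omega,v_*)k_n(r)dr\ \rightharpoonup\ F=Y\Delta_+f(x,v)f(x+\omega,v_*).
\end{align}
For an integer $K$, put $f_n^K=f_n1_{\{f_n\leq K,\,|v|\leq K\}}$ and $u_n=f_n-f_n^K$. By Proposition \ref{compact}, $\epsilon_K=\sup_n\int(1+|v|)u_n$ tends to zero as $K\to\infty$. Let $F_n^K$ be defined as $F_n$, with the same $B_n$ and both factors $f_n$ replaced by $f_n^K$. By the exchange symmetry and Lemma \ref{rate},
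\begin{align*}
\|F_n-F_n^K\|_1\leq C\epsilon_K+C\int\rho_nw_n\,dx,\qquad w_n(x)=\int|v_*\cdot\omega|\,u_n(y,v_*)\,dv_*dm_n.
\end{align*}
Here $0\leq w_n\leq C$, again by Lemma \ref{rate}, and $\|w_n\|_1\leq C\epsilon_K$. Since $(\rho_n)$ is equi-integrable,
\begin{align}\label{trunc}
\lim_{K\to\infty}\sup_n\|F_n-F_n^K\|_1=0.
\end{align}

By a diagonal extraction, $f_n^K\rightharpoonup f^K$ weakly$^*$ in $L^\infty$ for each $K$, and $f^K$ increases to $f$. For fixed $K$, the products $f_n^K(x,v)\int f_n^K(x+r\omega,v_*)k_ndr$ are uniformly bounded with a common compact support. To find their limit it suffices to use smooth test functions $\psi_1(x,v)\psi_2(v_*)\psi_3(\omega)$. The functions $b_n=\int f_n^K\psi_2dv_*$ are uniformly bounded and supported in $\Omega$. Their Fourier transforms converge pointwise and boundedly to that of $b=\int f^K\psi_2dv_*$. The operator
\begin{align*}
b_n\mapsto\int\psi_3(\omega)\,b_n(\cdot+r\omega)\,dm_n
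\end{align*}
is a Fourier multiplier. Its symbol is bounded, converges pointwise, and tends to zero at infinity uniformly in $n$, because the Fourier transform of $\psi_3d\omega$ decays for $d\geq2$. By Plancherel's theorem, the images converge strongly in $L^2$ to $\int\psi_3(\omega)b(\cdot+\omega)d\omega$. The products therefore converge weakly$^*$ to $f^K(x,v)f^K(x+\omega,v_*)$.

As $B_n\to Y\Delta_+$ uniformly on their support, $F_n^K\rightharpoonup F^K=Y\Delta_+f^K(x,v)f^K(x+\omega,v_*)$. The $F^K$ increase to $F$, and their integrals are at most $\sup N_n$. So $F\in L^1$, and \eqref{Fn} follows from \eqref{trunc}.

For bounded measurable $\psi$,
\begin{align*}
\int\nu_nf_n\psi=\int\psi(x,v)F_n,\qquad\int G_n\psi=\int(\phi_n*_v\psi)(x,v')F_n.
\end{align*}
Now $(\phi_n*_v\psi)(x,v')\to\psi(x,v')$ boundedly and almost everywhere, and $(F_n)$ is equi-integrable and tight. The two integrals converge to $\int\psi(x,v)F=\int Q^-(f)\psi$ and $\int\psi(x,v')F=\int Q^+(f)\psi$.\eop

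\pf{Theorems \ref{T1} and \ref{T2}}
On almost every chord,
\begin{align*}
f_n(x+tv,v)=W(x,v)J_n^+(x)+\int_0^t(G_n-\nu_nf_n-\alpha_nf_n)(x+sv,v)\,ds.
\end{align*}
Integration over whole chords is a bounded operator from $L^1(\Omega\times\R^d)$ to $L^1(\Sigma^+,\gamma)$. Integration up to the current point is bounded into $L^1(\Omega\times\{|v|>\delta\})$ for each $\delta>0$. By Lemma \ref{limitQ} we can pass to the weak limit. Thus $f$, modified on a null set, satisfies \eqref{mild} with ingoing trace $WJ^+$, and its outgoing trace is the weak $L^1$ limit of those of $f_n$. In particular $J_n^-\rightharpoonup J^-$, and $J^+=(1-a)J^-+\lambda$.

Let $J=\lim J_n$. By \eqref{energy}, $J\geq c\int|v|^2f>0$. By \eqref{mass}, $\lambda|\partial\Omega|=aJ$, so $\lambda=0$ in Case I and $\lambda>0$ in Case II. Hence $f$ is a mild solution of the required problem, with the required normalization.

By \eqref{every}, on a chord with $|v|\geq1$ the function $f_n$ is at most $C$ times its exit value. Using \eqref{every} once more, and then \eqref{energy},
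\begin{align*}
\int_{|v|\geq1}\big(|v|^3f_n+|v|^2\nu_nf_n\big)dxdv\leq C\int_{\Sigma^-}|v|^2f_n\,d\gamma\leq C.
\end{align*}
This bound passes to the weak limit. The exchange symmetry and the conservation of energy in a collision give $\int|v|^2Q^+(f)=\int|v|^2Q^-(f)$, and \eqref{moments} follows.

Finally, Lemma \ref{lower} implies $\int_AJ^+dS>0$ for every $A\subset\partial\Omega$ of positive area, so $J^+>0$ almost everywhere. The inequality $f_n(x+tv,v)\geq ce^{-C/|v|}W(x,v)J_n^+(x)$, which follows from \eqref{every}, is preserved by weak convergence. Therefore $f>0$ almost everywhere.\eop

\begin{thebibliography}{99}
\bibitem{A} L. Arkeryd, On the Enskog equation with large initial data, SIAM J. Math. Anal. 21 (1990), 631--646.
\bibitem{AC} L. Arkeryd, C. Cercignani, Global existence in $L^1$ for the Enskog equation and convergence of the solutions to solutions of the Boltzmann equation, J. Stat. Phys. 59 (1990), 845--867.
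\bibitem{AN1} L. Arkeryd, A. Nouri, A compactness result related to the stationary Boltzmann equation in a slab, with applications to the existence theory, Indiana Univ. Math. J. 44 (1995), 815--839.
\bibitem{AN2} L. Arkeryd, A. Nouri, The stationary Boltzmann equation in the slab with given weighted mass for hard and soft forces, Ann. Scuola Norm. Sup. Pisa (4) 27 (1998), 533--556.
\bibitem{AN3} L. Arkeryd, A. Nouri, $L^1$ solutions to the stationary Boltzmann equation in a slab, Ann. Fac. Sci. Toulouse (6) 9 (2000), 375--413.
\bibitem{AN4} L. Arkeryd, A. Nouri, On the stationary Povzner equation in $\R^n$, J. Math. Kyoto Univ. 39 (1999), 115--153.
\bibitem{AN5} L. Arkeryd, A. Nouri, The stationary Boltzmann equation in $\R^n$ with given indata, Ann. Scuola Norm. Sup. Pisa (5) 1 (2002), 359--385.
\bibitem{AN6} L. Arkeryd, A. Nouri, Discrete velocity Boltzmann equations in the plane: stationary solutions, arXiv preprint, December 2021.
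\bibitem{CPSV} F. Comets, S. Popov, G. M. Sch\"utz, M. Vachkovskaia, Billiards in a general domain with random reflections, Arch. Ration. Mech. Anal. 191 (2009), 497--537; arXiv:math/0612799.
\bibitem{DG} J.-S. Darroz\`es, J.-P. Guiraud, G\'en\'eralisation formelle du th\'eor\`eme H en pr\'esence de parois. Applications, C. R. Acad. Sci. Paris A 262 (1966), 1368--1371.
\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim, R. Marra, Non-isothermal boundary in the Boltzmann theory and Fourier law, Comm. Math. Phys. 323 (2013), 177--239.
\bibitem{EP} M. J. Esteban, B. Perthame, On the modified Enskog equation for elastic and inelastic collisions. Models with spin, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 289--308.
\bibitem{GS} F. Golse, L. Saint-Raymond, Velocity averaging in $L^1$ for the transport equation, C. R. Math. Acad. Sci. Paris 334 (2002), 557--562.
\bibitem{H} A. Heintz, On the initial boundary value problems for the Enskog equation in irregular domains, J. Stat. Phys. 90 (1998), 663--695.
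\bibitem{I} R. Illner, On the number of collisions in a hard sphere particle system in all space, Transport Theory Statist. Phys. 18 (1989), 71--86.
\bibitem{Pa} V. A. Panferov, On the interior boundary-value problem for the stationary Povzner equation with hard and soft interactions, Ann. Scuola Norm. Sup. Pisa (5) 3 (2004), 771--825.
\bibitem{Po} J. Polewczak, Global existence in $L^1$ for the generalized Enskog equation, J. Stat. Phys. 59 (1990), 461--500.
\bibitem{R} P. R\'esibois, H-theorem for the (modified) nonlinear Enskog equation, J. Stat. Phys. 19 (1978), 593--609.
\bibitem{TSH} S. Takata, S. Sakata, M. Hattori, Heat transfer problem of a dense gas described by the Enskog equation with a modification of the Enskog factor, arXiv:2609.02276.
\bibitem{TT} S. Takata, A. Takahashi, Enskog and Enskog--Vlasov equations with a slightly modified correlation factor and their H theorem, arXiv:2502.04744.
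\end{thebibliography}

\end{document}
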